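\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
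\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bs}{\backslash}
\newcommand{\dbs}{\bs\!\!\bs}

\title{A Short Proof of the Uniformization Theorems\\ for Symmetric Cubic Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu and Zheng proved that the moduli space of cubic fourfolds with a prescribed finite group action is an arrangement complement in an arithmetic quotient of a ball or a type IV domain, and that its GIT compactification is a Looijenga compactification. We give a shorter proof of both statements in full generality. The main step is a direct proof that Looijenga compactifications are functorial. Every boundary point is the limit of an explicit path of period vectors, and these paths keep their form in a larger domain.
\end{abstract}

\setcounter{tocdepth}{1}
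\tableofcontents

\section{Introduction}
\label{section: introduction}

A smooth cubic fourfold is determined by its periods (Voisin \cite{Voi86}). Looijenga \cite{Loo09} and Laza \cite{Laz09,Laz10} found the image of the period map, and identified the GIT moduli space with one of the arrangement compactifications of \cite{Loo03a,Loo03b}. Cubic fourfolds with an automorphism lead to similar descriptions of other moduli spaces. Cubic threefolds were treated in this way by Allcock--Carlson--Toledo \cite{ACT11} and Looijenga--Swierstra \cite{LS07}, and cubic threefolds with a hyperplane by Laza--Pearlstein--Zhang \cite{LPZ18}. Yu and Zheng \cite{YZ20} then dealt with all finite groups at once. The purpose of this paper is to simplify the proof of their two main theorems.

Let $A\subset\SL(6,\CC)$ be a finite group containing the center, and let $\lambda$ be the character by which $A$ acts on some smooth cubic form. The cubic forms on which $A$ acts by $\lambda$ have GIT moduli spaces $\F\subset\F_1\subset\overline{\F}$. These correspond to smooth cubics, cubics with at worst ADE singularities, and semistable cubics (section \ref{section: setup}). Put $n=\dim\F$. For $X$ in $\F$, let $\zeta$ be the character of $A$ on $H^{3,1}(X)$. The intersection pairing gives a Hermitian form $h$ on the $\zeta$-eigenspace of the primitive cohomology.

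\begin{thm}[Main Theorem 1, Yu--Zheng]
\label{theorem: main1}
\leavevmode
\begin{enumerate}[(i)]
\item The signature of $h$ is $(n,2)$ if $\zeta$ is real, and $(n,1)$ if it is not. Accordingly $h$ defines a type IV domain or a ball $\D$ of dimension $n$.
\item The period map is an algebraic isomorphism $\Prd\colon\F\cong\Gamma\bs(\D-\Ha_s)$, where $\Gamma$ is an arithmetic group acting properly discontinuously on $\D$, and $\Ha_s$ is a $\Gamma$-invariant hyperplane arrangement.
\item It extends to an algebraic isomorphism $\F_1\cong\Gamma\bs(\D-\Ha_*)$ for a $\Gamma$-invariant subarrangement $\Ha_*\subset\Ha_s$.
\end{enumerate}
\end{thm}

\begin{thm}[Main Theorem 2, Yu--Zheng]
\label{theorem: main2}
The period map extends to an isomorphism of projective varieties from $\overline{\F}$ to the Looijenga compactification $\overline{\Gamma\bs\D}^{\Ha_*}$.
\end{thm}

The group and the arrangements are defined in section \ref{section: period map}, and are those of \cite{YZ20}. We do not assume that $A$ accounts for all automorphisms of the general member.

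We keep three ideas from \cite{YZ20}. Both compactifications are viewed as normal varieties finite over the GIT moduli space of all cubic fourfolds. Finiteness on the GIT side comes from a theorem of Luna. Injectivity of $\Prd$ comes from the strong Torelli theorem. The rest of the argument changes in two ways.

The first change concerns finiteness on the arithmetic side (theorem \ref{theorem: functoriality}). Yu and Zheng carry the inclusion of domains through the Baily--Borel compactification, the semi-toric modification, the blow-up and the contraction. They treat balls and type IV domains separately, and must account for hyperplanes that pass through a cusp of $\D$ without meeting $\D$. We construct none of these intermediate maps, and we do not compare cone decompositions or boundary strata. We observe instead that each boundary point is the limit of a nilpotent orbit or of a rescaled holomorphic arc, and that the limit exists in the total space of the ample line bundle. A path of either kind for $\D$ is a path of the same kind for the ambient domain. So the sections of the ambient ample bundle restrict to sections with no poles and no common zero, and these define the required finite morphism.

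The second change is that we prove theorem \ref{theorem: main2} first. It needs only the injectivity of $\Prd$ and a dimension count in the Jacobian ring. The images of $\F$ and $\F_1$ are then read off by restriction. This dispenses with the \'etale slices, the moduli space of marked symmetric cubics and the path lifting used in \cite{YZ20}.

The idea of comparing compactifications through sections of ample bundles is Looijenga's \cite{Loo03a,Loo03b}. His criterion asks for boundaries of codimension at least two, which we do not always have (section \ref{section: examples}). The paths take the place of that hypothesis. Growth of sections also underlies the Baily--Borel compactifications of period images in \cite{BFMT25}. Besides classical facts, we use Luna's theorem, the results on the full family of cubics stated in section \ref{section: review}, and the construction of the Looijenga compactification recalled in section \ref{subsection: construction}. No result of \cite{YZ20} is used.

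\medskip
\noindent\textbf{Structure of the Paper}: Section \ref{section: setup} treats the GIT side, and section \ref{section: review} collects the known facts on periods. In section \ref{section: period map} we compute the period domain and show that $\Prd$ is injective. The main theorems are proved in section \ref{section: compactification} and illustrated in section \ref{section: examples}. The appendix, which is independent of the other sections, proves functoriality.

\medskip
\noindent\textbf{Convention}: We work over $\CC$, and limits are taken in the analytic topology. An isomorphism $g$ acts on polynomials and on cohomology by $g_*=(g^{-1})^*$. An arrangement and the union of its members are denoted by the same letter. A hat marks an object attached to the ambient domain.

\section{General Setup: Cubic Forms with Symmetry}
\label{section: setup}

Let $V=\CC^6$ and $S=\Sym^3(V^*)$, and let $\overline{\M}=\SL(V)\dbs\PP S^{ss}$. Cubics with at worst ADE singularities are stable \cite{Laz09}. They form a Zariski-open subset $\M_1\subset\overline{\M}$, which contains the moduli space $\M$ of smooth cubics.

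Fix a finite group $A$ with $\mu_6\subset A\subset\SL(V)$ and a character $\lambda$ of $A$. Write $\overline{A}=A/\mu_6$. Let $\V\subset S$ be the $\lambda$-eigenspace. Let $\V^{sm}\subset\V_1\subset\V$ consist of the forms $F$ whose zero locus $Z(F)$ is smooth, respectively has at worst ADE singularities. Our only assumption is that $\V^{sm}\neq\varnothing$. The reductive group
\[
N=\{g\in\SL(V)\mid gAg^{-1}=A,\ \lambda(gag^{-1})=\lambda(a)\text{ for all }a\in A\}
\]
acts on $\V$, and we put
\[
\F=N\dbs\PP\V^{sm},\qquad \F_1=N\dbs\PP\V_1,\qquad \overline{\F}=N\dbs\PP\V^{ss}=\mathrm{Proj}\,\CC[\V]^N.
\]
The projective variety $\overline{\F}$ is irreducible and normal.

\begin{thm}[Luna \cite{Lun75}]
\label{theorem: luna}
Let $B\subset G$ be reductive groups, not necessarily connected, and let $G$ act on an affine variety $T$. Then $\CC[T^B]^{N_G(B)}$ is a finite module over $\CC[T]^G$.
\end{thm}

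\begin{prop}
\label{proposition: git}
The inclusion $\V\subset S$ induces a finite morphism $j\colon\overline{\F}\to\overline{\M}$ with $j^{-1}(\M)=\F$ and $j^{-1}(\M_1)=\F_1$. The points of $\F_1$ are the $N$-orbits in $\PP\V_1$, and
\begin{equation}
\label{equation: dimension}
n=\dim\V-\dim\gl(V)^A.
\end{equation}
\end{prop}

\begin{proof}
Let $r=|A|$, and let $G=\SL(V)\times\mu_r$ act on $S$, the second factor by scalars. The subgroup $B=\{(a,\lambda(a)^{-1})\mid a\in A\}$ has fixed space $\V$ and normalizer $N\times\mu_r$. The ring $\CC[\V]^N$ is finite over $\CC[\V]^{N\times\mu_r}$, so by theorem \ref{theorem: luna} it is finite over $\CC[S]^{\SL(V)}$. Taking Proj gives $j$.

By stability, a semistable cubic maps into $\M_1$ (respectively $\M$) exactly when it has at worst ADE singularities (respectively is smooth). This gives the two preimages. All $N$-orbits in the saturated open set $\PP\V_1$ have finite stabilizers, so they are closed in it and the quotient is an orbit space. Finally $\mathrm{Lie}(N)=\mathfrak{sl}(V)^A$, which gives \eqref{equation: dimension}.
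\end{proof}

\section{Review: Periods of Cubic Fourfolds}
\label{section: review}

Let $(\Lambda,\varphi,\eta)$ be a copy of the lattice $H^4(X,\ZZ)$ of a smooth cubic fourfold, with its intersection form and the square of the hyperplane class. The primitive lattice $\Lambda_0=\eta^\perp$ has signature $(20,2)$. The Hermitian form $h(x,y)=\varphi(x,\overline{y})$ is positive on $H^{2,2}$ and negative on the lines $H^{3,1}$ and $H^{1,3}$. A \emph{marking} of $X$ is an isometry $\Phi\colon H^4(X,\ZZ)\to\Lambda$ respecting $\eta$. Its \emph{period} is the point $\Phi(H^{3,1}(X))$ of
\[
\widetilde{\D}=\PP\{z\in(\Lambda_0)_\CC\mid\varphi(z,z)=0,\ h(z,z)<0\}.
\]
Complex conjugation exchanges the two components of $\widetilde{\D}$. Let $\widehat{\D}$ be one of them, and let $\widehat{\Gamma}$ be its stabilizer in $\mathrm{Aut}(\Lambda,\varphi,\eta)$. The hyperplanes $v^\perp$ with $v\in\Lambda_0$ and $\varphi(v,v)=2$ form an arrangement $\Ha_\Delta$ in $\widehat{\D}$. Those with $\varphi(v,v)=6$ and $\eta-v\in3\Lambda$ form an arrangement $\Ha_\infty$.

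\begin{thm}[Voisin \cite{Voi86}; for this form see also \cite{Cha12,Zhe21}]
\label{theorem: torelli}
Let $X_1,X_2$ be smooth cubic fourfolds. Every Hodge isometry $H^4(X_1,\ZZ)\to H^4(X_2,\ZZ)$ respecting $\eta$ equals $g_*$ for a unique $g\in\PSL(V)$ with $gX_1=X_2$.
\end{thm}

\begin{thm}[Looijenga \cite{Loo09}, Laza \cite{Laz10}]
\label{theorem: ambient}
The period map $\M\to\widehat{\Gamma}\bs\widehat{\D}$ extends to an isomorphism $\overline{\M}\cong\overline{\widehat{\Gamma}\bs\widehat{\D}}^{\Ha_\infty}$. It takes $\M_1$ onto $\widehat{\Gamma}\bs(\widehat{\D}-\Ha_\infty)$ and $\M$ onto $\widehat{\Gamma}\bs(\widehat{\D}-\Ha_\infty-\Ha_\Delta)$.
\end{thm}

Let $\Omega$ be the contraction of a volume form on $V$ with the Euler vector field. It is invariant under $\SL(V)$. The cubic part of the Jacobian ideal of $F\in S$ is $\gl(V)F$.

\begin{thm}[Griffiths \cite{Gri69}]
\label{theorem: griffiths}
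If $X=Z(F)$ is smooth, then $\Res(\Omega/F^2)$ spans $H^{3,1}(X)$. Sending $Q$ to the $(2,2)$-part of $\Res(Q\Omega/F^3)$ gives an isomorphism from $S/\gl(V)F$ to the primitive part $H_0^{2,2}(X)$.
\end{thm}

\section{The Period Map in the Presence of Symmetry}
\label{section: period map}

\subsection{Period Domain}

Fix $F_0\in\V^{sm}$ and a marking $\Phi_0$ of $X_0=Z(F_0)$, and take $\widehat{\D}$ to be the component containing its period. By theorem \ref{theorem: torelli}, $\Phi_0$ identifies $\overline{A}$ with a subgroup of $\widehat{\Gamma}$. Let $\zeta$ be the character of $A$ on $H^{3,1}(X_0)$, and let $\Lambda_\zeta\subset(\Lambda_0)_\CC$ be its eigenspace. Let $\Gamma$ be the normalizer of $\overline{A}$ in $\widehat{\Gamma}$, and put
\[
\D=\widehat{\D}\cap\PP\Lambda_\zeta,\qquad \Ha_*=\D\cap\Ha_\infty,\qquad \Ha_s=\D\cap(\Ha_\infty\cup\Ha_\Delta).
\]
The period of $X_0$ lies in $\D$, so no member of $\Ha_\infty\cup\Ha_\Delta$ contains $\D$.

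\begin{prop}
\label{proposition: domain}
\leavevmode
\begin{enumerate}[(i)]
\item On $\Lambda_\zeta$ the form $h$ has signature $(n,2)$ if $\zeta$ is real, and $(n,1)$ otherwise.
\item The set $\D$ is the fixed locus of $\overline{A}$ in $\widehat{\D}$. It is a type IV domain in the first case and a ball in the second, of dimension $n$.
\item The group $\Gamma$ acts on $\D$ properly discontinuously as an arithmetic group, and preserves $\Ha_*$ and $\Ha_s$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $a\in A$ we have $a_*\Res(Q\Omega/F_0^k)=\lambda(a)^{-k}\Res((aQ)\Omega/F_0^k)$. By theorem \ref{theorem: griffiths} it follows that $\zeta=\lambda^{-2}$, and that the $\zeta$-eigenspace of $H_0^{2,2}(X_0)$ is isomorphic to the $\lambda$-eigenspace of $S/\gl(V)F_0$. The stabilizer of $F_0$ in $\GL(V)$ is finite, so $\gl(V)F_0\cong\gl(V)\otimes\lambda$ as a representation of $A$. The eigenspace therefore has dimension $\dim\V-\dim\gl(V)^A=n$. The negative part consists of $H^{3,1}$, together with $H^{1,3}$ when $\zeta=\overline{\zeta}$.

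(ii) Eigenspaces for characters other than $\zeta$ and $\overline{\zeta}$ are positive definite. So the fixed locus of $\overline{A}$ in $\widetilde{\D}$ is $\widetilde{\D}\cap(\PP\Lambda_\zeta\cup\PP\Lambda_{\overline{\zeta}})$. If $\zeta$ is real, this is a pair of conjugate type IV domains. Otherwise $\zeta^2\ne1$, so $\varphi$ vanishes on $\Lambda_\zeta$, and it is a pair of conjugate balls. In both cases exactly one of the two lies in $\widehat{\D}$, namely the one through the period of $X_0$.

(iii) By (ii), $\Gamma$ preserves $\D$. Hence it preserves the two arrangements, the space $\Lambda_\zeta$ and the character $\zeta$. Proper discontinuity is inherited from $\widehat{\Gamma}$.

Let $W\subset(\Lambda_0)_\QQ$ be the subspace whose complexification is the sum of the Galois conjugates of $\Lambda_\zeta$. It is a vector space over $K=\QQ(\zeta(A))$, on which $A$ acts by scalars. The isometries of $W$ commuting with $A$ form an algebraic group $G_W$ over $\QQ$, orthogonal if $K=\QQ$ and unitary otherwise, whose symmetric domain is $\D$. Restriction maps $\Gamma$ into the stabilizer of $W\cap\Lambda$ in $G_W(\QQ)$. The kernel is finite because $W^\perp$ is definite. The image has finite index: if an element of this stabilizer preserves $\D$ and acts trivially on the discriminant group of $W\cap\Lambda$, then extending it by the identity on $W^\perp$ gives an element of $\Gamma$.
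\end{proof}

\subsection{Global Period Map}

Let $F\in\V^{sm}$ and $X=Z(F)$. Call a marking of $X$ \emph{adapted} if its period lies in $\widehat{\D}$ and it carries the image of $A$ in $\mathrm{Aut}\,H^4(X,\ZZ)$ onto $\overline{A}\subset\widehat{\Gamma}$. The period is then fixed by $\overline{A}$, so it lies in $\D$. By theorem \ref{theorem: ambient} it avoids $\Ha_s$.

\begin{prop}
\label{proposition: injective}
The periods of adapted markings define an injective holomorphic map $\Prd\colon\F\to\Gamma\bs(\D-\Ha_s)$.
\end{prop}

\begin{proof}
The groups $H^4(Z(F),\ZZ)$ form a local system with $A$-action over the connected manifold $\PP\V^{sm}$. Parallel transport of $\Phi_0$ therefore gives adapted markings, locally in families. Two adapted markings of one cubic differ by an element of $\Gamma$, and composing with an element of $\Gamma$ keeps a marking adapted. We obtain a holomorphic map $\PP\V^{sm}\to\Gamma\bs(\D-\Ha_s)$. If $g\in N$ and $\Phi$ is adapted for $X$, then $\Phi g_*^{-1}$ is adapted for $gX$ and has the same period. So the map descends to $\F$.

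Suppose that $X_1=Z(F_1)$ and $X_2=Z(F_2)$ have the same image. Choose adapted markings $\Phi_1,\Phi_2$ with equal periods. Theorem \ref{theorem: torelli} gives $g\in\SL(V)$ with $gX_1=X_2$ and $g_*=\Phi_2^{-1}\Phi_1$. The groups $g\overline{A}g^{-1}$ and $\overline{A}$ act on $X_2$ and have the same image in cohomology. By the uniqueness in theorem \ref{theorem: torelli} they are equal, so $gAg^{-1}=A$. Since $F_2$ is a multiple of $gF_1$, the element $gag^{-1}$ multiplies $F_2$ by $\lambda(a)$ for every $a\in A$. Hence $g\in N$.
\end{proof}

\section{Compactifications}
\label{section: compactification}

\begin{proof}[Proof of theorems \ref{theorem: main1} and \ref{theorem: main2}]
Part (i) of theorem \ref{theorem: main1} and the assertions about $\Gamma$ are proposition \ref{proposition: domain}.

Let $Y=\overline{\Gamma\bs\D}^{\Ha_*}$, an irreducible normal projective variety of dimension $n$. By theorems \ref{theorem: functoriality} and \ref{theorem: ambient}, the inclusion $\D\subset\widehat{\D}$ induces a finite morphism $\pi\colon Y\to\overline{\M}$ with
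\begin{equation}
\label{equation: preimages}
\pi^{-1}(\M_1)=\Gamma\bs(\D-\Ha_*),\qquad \pi^{-1}(\M)=\Gamma\bs(\D-\Ha_s).
\end{equation}
By construction $\pi\circ\Prd=j$ on $\F$. So the graph of $\Prd$ is a closed irreducible analytic subset of $\F\times_{\overline{\M}}Y$, of dimension $n$. This fiber product is finite over $\F$. Thus the graph is one of its irreducible components, and is in particular algebraic.

Let $Z$ be the closure of the graph in $\overline{\F}\times_{\overline{\M}}Y$. The projections from $Z$ to $\overline{\F}$ and to $Y$ are finite, because $\pi$ and $j$ are. Both are injective on the graph, by proposition \ref{proposition: injective}. All three varieties are irreducible of dimension $n$, so both projections are birational. A finite birational morphism onto a normal variety is an isomorphism. Hence $\Prd$ extends to an isomorphism $\overline{\F}\cong Z\cong Y$ over $\overline{\M}$, which is theorem \ref{theorem: main2}.

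Now restrict this isomorphism to the preimages of $\M$ and of $\M_1$. By proposition \ref{proposition: git} and \eqref{equation: preimages}, we obtain parts (ii) and (iii) of theorem \ref{theorem: main1}.
\end{proof}

\section{Examples}
\label{section: examples}

The domain is determined by \eqref{equation: dimension} and the relation $\zeta=\lambda^{-2}$. Let $\omega$ be a primitive cube root of unity. In each example $\overline{A}$ is generated by the given matrix, and $\V$ consists of the cubic forms that the matrix fixes.

For $\diag(1,1,1,1,1,\omega)$ we get $n=36-26=10$, and $\zeta$ has order $3$. This is the ball quotient for cubic threefolds of \cite{ACT11,LS07}. For $\diag(1,1,1,1,1,-1)$ we get $n=40-26=14$, and $\zeta$ has order $2$. This is the type IV quotient of \cite{LPZ18}.

For $\diag(1,1,1,\omega,\omega,\omega)$ the forms are $Q_1(x_0,x_1,x_2)+Q_2(x_3,x_4,x_5)$, with $n=20-18=2$ and $\zeta=1$. The $j$-invariants of the two plane cubics identify $\overline{\F}$ with $\Sym^2\PP^1$. A singular point of either plane cubic gives a singular point of corank at least $3$ on the fourfold. So $\F_1=\F=\Sym^2\mathbb{A}^1$, and the boundary is a divisor. Here one cannot extend sections by a codimension argument.

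\appendix

\section{Looijenga Compactifications and Test Paths}
\label{section: appendix}

\subsection{Subdomains and Cusp Directions}

Let $(\widehat{E}_\QQ,\varphi)$ be a rational quadratic space of signature $(\widehat{n},2)$, with complexification $\widehat{E}$ and Hermitian form $h(x,y)=\varphi(x,\overline{y})$. Let $\widehat{\D}$ be its type IV domain and $\widehat{\Gamma}$ an arithmetic group preserving $\widehat{\D}$. Let $\widehat{\Ha}$ be a finite union of $\widehat{\Gamma}$-orbits of rational hyperplanes meeting $\widehat{\D}$. We consider a subspace $E\subset\widehat{E}$ of one of two sorts:
\begin{itemize}
\item (type IV case) $E$ is defined over $\QQ$ and has signature $(n,2)$;
\item (ball case) $E$ has signature $(n,1)$ and is the eigenspace of a non-real character of a finite subgroup of $\widehat{\Gamma}$. Then $\varphi$ vanishes on $E$, and $E$ is defined over the field $K$ generated by the character values.
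\end{itemize}
We assume that $\D=\widehat{\D}\cap\PP E$ is nonempty and lies in no member of $\widehat{\Ha}$. Let $\Gamma\subset\widehat{\Gamma}$ preserve $\D$ and act on it as an arithmetic group. The members of $\widehat{\Ha}$ that meet $\D$ cut out an arrangement $\Ha$ on it. Write
\[
\D^\circ=\D-\Ha,\qquad \XX=\Gamma\bs\D,\qquad \XX^\circ=\Gamma\bs\D^\circ.
\]
Everything we say about $\D$ applies to $\widehat{\D}$ as well, by taking $E=\widehat{E}$.

Let $\LL^\times\subset E-\{0\}$ be the cone over $\D$. It is the set of nonzero vectors of the automorphic line bundle $\cL=\mathcal{O}_\D(-1)$. A section $s$ of $\cL^k$ corresponds to a function $f$ on $\LL^\times$, homogeneous of degree $-k$, by
\begin{equation}
\label{equation: sections}
s([z])=f(z)\,z^{\otimes k}.
\end{equation}
We always take $k>0$ sufficiently divisible, so that $\cL^k$ descends to $\XX$.

For $e_1,e_2\in\widehat{E}$, let $e_1\wedge e_2$ denote the operator $x\mapsto\varphi(x,e_1)e_2-\varphi(x,e_2)e_1$.

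In the type IV case, a rational isotropic vector $e_1\in E$ realizes $\D$ as a tube domain. Its translations are the maps $\exp(e_1\wedge e_2)$ with $e_2\in E\cap e_1^\perp$ \cite[\S1]{Loo03b}. A \emph{cusp direction} is a nonzero rational element $\nu=e_1\wedge e_2$ of the closure of the cone of such a tube. A real vector lies in the closure of an open convex cone if and only if some half-line in its direction stays inside the cone. So the cusp directions are exactly the nonzero operators $\nu=e_1\wedge e_2$, with $e_1,e_2\in E$ rational, such that
\begin{equation}
\label{equation: cusp direction}
\varphi(e_1,e_1)=\varphi(e_1,e_2)=0,\qquad \exp(iy\nu)z\in\LL^\times\ \text{ for some }z\in\LL^\times\text{ and all }y\ge0.
\end{equation}

In the ball case, cusps come from nonzero $h$-isotropic vectors $u\in E$ defined over $K$. If $[K:\QQ]>2$, some Galois conjugate of $E$ is definite, so there are none and $\XX$ is compact. If $K=\QQ(\sqrt{-d})$, write $u=e_2+\sqrt{-d}\,e_1$ with $e_1,e_2\in\widehat{E}_\QQ$. We call $\nu=e_1\wedge e_2$ a \emph{cusp direction}. Since $\varphi(u,u)=\varphi(u,\overline{u})=0$, the vectors $e_1,e_2$ span a totally isotropic plane. Since $u\wedge\overline{u}=2\sqrt{-d}\,\nu$, we have
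\[
\exp(iy\nu)z=z-\frac{y}{2\sqrt{d}}\,h(z,u)\,u\qquad(z\in E).
\]
This is the usual translation towards the cusp. It lowers $h(z,z)$ for $y\geq0$, so \eqref{equation: cusp direction} holds here too.

Condition \eqref{equation: cusp direction} remains true when $\LL^\times$ is enlarged to $\widehat{\LL}^\times$. In both cases we conclude:
\begin{equation}
\label{equation: inherit}
\textit{every cusp direction of $\D$ is a cusp direction of $\widehat{\D}$.}
\end{equation}

The next lemma is classical.

\begin{lem}
\label{lemma: algebraic}
The map $p\colon\XX\to\widehat{\XX}$ and the identification $p^*\widehat{\cL}^k=\cL^k$ are algebraic. The arrangement $\Ha$ consists of finitely many $\Gamma$-orbits.
\end{lem}

\begin{proof}
An invariant homogeneous holomorphic function $f$ on $\LL^\times$ is an automorphic form if and only if $f(\exp(\tau\nu)z)$ stays bounded as $\mathrm{Im}\,\tau\to\infty$, for all $z$ and all cusp directions $\nu$. Indeed, necessity is seen from the Fourier expansion. Sufficiency holds by normality when the Baily--Borel boundary has codimension at least two. In the remaining cases $\XX$ is finitely covered by a modular curve or a product of two, and the condition is the usual holomorphy at the cusps.

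By \eqref{equation: inherit}, automorphic forms on $\widehat{\D}$ thus restrict to automorphic forms on $\D$. Automorphic forms are algebraic sections, and those of weight $k$ generate $\widehat{\cL}^k$ and embed $\widehat{\XX}$ in projective space \cite{BB66}. This proves the first assertion. The $\Gamma$-orbits in $\Ha$ correspond to the irreducible components of the algebraic hypersurface $p^{-1}(\widehat{\XX}-\widehat{\XX}^\circ)$, so they are finite in number.
\end{proof}

\subsection{Looijenga's Construction}
\label{subsection: construction}

We recall how $Y=\overline{\Gamma\bs\D}^{\Ha}$ is defined, and record three features of the construction. Each concerns a single domain. The references are \cite[\S\S2--5, Theorem 5.7]{Loo03a} for balls and \cite[\S\S6--7, Theorem 7.4]{Loo03b} for type IV domains; see \cite[\S2]{She26} for a summary, and remark \ref{remark: compact} for the case $[K:\QQ]>2$. One first replaces $\Gamma$ by a sufficiently small neat normal subgroup of finite index. At the end one divides by the finite quotient group and descends a power of the line bundle.

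The arrangement determines a collection $\Sigma$ of relatively open convex cones of nilpotent operators. In the type IV case they are obtained by cutting the cones of the tubes, together with their rational boundary rays, along $\Ha$. In the ball case they are the rays through the cusp directions. We include $\{0\}$. Each cusp direction lies in a member of $\Sigma$, and each nonzero member contains a cusp direction. To $\sigma\in\Sigma$ is attached a linear projection $\pi_\sigma$ of $E$, with $\pi_{\{0\}}$ the identity. The semi-toric compactification
\[
\XX^\Sigma=\Gamma\bs\coprod_{\sigma\in\Sigma}\pi_\sigma\D
\]
is a normal blow-up of the Baily--Borel compactification. The bundle $\cL$ extends to it, and its nonzero vectors form the space $\Gamma\bs\coprod_\sigma\pi_\sigma\LL^\times$.

\begin{enumerate}
\item[(L1)] If $\nu\in\sigma$ and $z\in\LL^\times$, then $\exp(iy\nu)z\to\pi_\sigma z$ as $y\to+\infty$.
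\end{enumerate}

This is read off from the definition of the Satake topology. There is a real unipotent group $N_\sigma$ centralizing $\sigma$, such that two points in a fiber of $\pi_\sigma$ differ by an element of $N_\sigma\exp(i\beta)$, with $\beta$ in the real span of $\sigma$. A basic neighborhood of $\pi_\sigma z$ contains $N_\sigma\exp(i\sigma)z'$ for some $z'$ in the fiber through $z$. Now $y\nu+\beta\in\sigma$ for large $y$, because $\sigma$ is open in its span.

Let $\overline{\XX}_H\subset\XX^\Sigma$ be the closure of the image of $H\in\Ha$.

\begin{enumerate}
\item[(L2)] The open set $U=\XX^\Sigma-\bigcup_H\overline{\XX}_H$ equals $\Gamma\bs\coprod_\sigma\pi_\sigma\D^\circ$.
\end{enumerate}

Consider the sheaf $\cL(\Ha)=\sum_H\cL(\overline{\XX}_H)$ of meromorphic sections of $\cL$, taken to be $\cL$ if $\Ha$ is empty. It agrees with $\cL$ on $U$. Blowing up the intersections of the $\overline{\XX}_H$ gives a modification $\widetilde{\XX}\to\XX^\Sigma$, which is an isomorphism over $U$. On $\widetilde{\XX}$ the local sections of $\cL(\Ha)$ generate a line bundle $\widetilde{\cL}$. This bundle is semiample, and $Y$ is the target of the contraction that it defines.

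\begin{enumerate}
\item[(L3)] The variety $Y$ is normal and projective. It carries an ample line bundle $\cA$ whose pull-back under the contraction $q\colon\widetilde{\XX}\to Y$ is $\widetilde{\cL}^k$. The map $q$ embeds $U$ as an open subset, and $Y-U$ is the image of the part of $\widetilde{\XX}$ lying over $\XX-\XX^\circ$.
\end{enumerate}

The last clause restates Looijenga's stratification. The strata of $Y-U$ come from the projective arrangement complements $\PP(E/L)^\circ$, where $L$ is an intersection of members of $\Ha$ that meets $\D$. Each of them is already covered by the exceptional fiber over a general point of $\D\cap\PP L$.

\subsection{Test Paths}

\begin{de}
\label{definition: test path}
A \emph{test path} for $(\D,\Ha)$ is a path $z(y)$ in $\LL^\times$, defined for large real $y$, of one of two kinds.
\begin{enumerate}[(a)]
\item $z(y)=\exp(iy\nu)z_0$, where $\nu$ is a cusp direction and $[z_0]\in\D^\circ$.
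\item $z(y)=y^m\gamma(1/y)$. Here $\gamma\colon(\CC,0)\to\LL^\times$ is a holomorphic germ with $[\gamma(0)]\in\Ha$ and $[\gamma(t)]\in\D^\circ$ for $t\neq0$. The integer $m$ is the largest vanishing order of $\ell\circ\gamma$ at $0$, as $\ell$ runs over linear forms defining the members of $\Ha$.
\end{enumerate}
\end{de}

Over $\XX^\circ$ we have $\cA=\cL^k$. So a vector $z\in\LL^\times$ lying over $\D^\circ$ gives a point $z^{\otimes k}$ of the total space of $\cA$. We say that a path \emph{lands at} $b\in Y$ if it lies over $\D^\circ$ for large $y$, and $z(y)^{\otimes k}$ converges to a \emph{nonzero} vector in the fiber of $\cA$ at $b$.

\begin{lem}
\label{lemma: landing}
Every test path lands at a point of $Y-\XX^\circ$. Every point of $Y-\XX^\circ$ is the landing point of a test path.
\end{lem}

\begin{proof}
Both statements pass to finite quotients, so we may take $\Gamma$ small as in section \ref{subsection: construction}.

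We have $\cA=\cL^k$ on $U$. By (L1) and (L2), the paths of kind (a) land, and their landing points are exactly the points of $U-\XX^\circ$.

Let $\gamma$ be as in (b). Its image in $\XX$ lifts to a germ $\widetilde{\gamma}$ in $\widetilde{\XX}$, since the blow-up is proper. By the definition of $\widetilde{\cL}$, the line bundle $\widetilde{\gamma}^*\widetilde{\cL}$ is generated by the sections $\gamma(t)/\ell(\gamma(t))$, where $\ell$ runs over the equations of the finitely many members of $\Ha$ through $[\gamma(0)]$. So it is generated by $t^{-m}\gamma(t)$. Thus $(t^{-m}\gamma(t))^{\otimes k}$ extends to a frame of $(q\widetilde{\gamma})^*\cA$ at $t=0$. This says that the path lands at $q(\widetilde{\gamma}(0))$, which lies in $Y-U$.

Conversely, take a point of $\widetilde{\XX}$ over $\XX-\XX^\circ$. It is the center of a holomorphic disc that otherwise lies in $\XX^\circ$. The image of this disc in $\XX$ lifts to a germ $\gamma$ in $\LL^\times$, because $\D\to\XX$ is a covering. By (L3), every point of $Y-U$ is therefore a landing point.
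\end{proof}

\subsection{Functoriality}

Let $\widehat{Y}$ be the Looijenga compactification of $\widehat{\XX}^\circ$, with ample bundle $\widehat{\cA}$. We use the same $k$ for $\cA$ and $\widehat{\cA}$, chosen so that $\widehat{\cA}$ is very ample.

\begin{thm}
\label{theorem: functoriality}
The map $p\colon\XX^\circ\to\widehat{\XX}^\circ$ extends to a finite morphism $\pi\colon Y\to\widehat{Y}$, with $\pi^*\widehat{\cA}\cong\cA$ and $\pi^{-1}(\widehat{\XX}^\circ)=\XX^\circ$.
\end{thm}

\begin{proof}
A test path for $(\D,\Ha)$ is also a test path for $(\widehat{\D},\widehat{\Ha})$. For kind (a) this follows from \eqref{equation: inherit} and $\D^\circ\subset\widehat{\D}^\circ$. For kind (b), the members of $\Ha$ through $[\gamma(0)]$ are the traces of the members of $\widehat{\Ha}$ through that point, so $m$ is the same for both arrangements.

Let $\widehat{s}_0,\dots,\widehat{s}_r$ be a basis of $H^0(\widehat{Y},\widehat{\cA})$, and let $f_0,\dots,f_r$ be the corresponding functions \eqref{equation: sections} on the cone over $\widehat{\D}^\circ$. By lemma \ref{lemma: algebraic}, the $s_\alpha=p^*\widehat{s}_\alpha$ are rational sections of $\cA$. On $\XX^\circ$ they are regular and have no common zero.

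Let $b\in Y-\XX^\circ$, and let $\varepsilon$ be a frame of $\cA$ near $b$. By lemma \ref{lemma: landing} there is a test path landing at $b$, so that
\[
z(y)^{\otimes k}=c(y)\,\varepsilon([z(y)])\qquad\text{with}\qquad c(y)\to c\in\CC^\times.
\]
By the same lemma for $\widehat{\D}$, this path also lands at a point $\widehat{b}\in\widehat{Y}-\widehat{\XX}^\circ$. The $\widehat{s}_\alpha$ are regular at $\widehat{b}$ and do not all vanish there. Hence the numbers $f_\alpha(z(y))$ have finite limits, not all zero. The same is then true of
\begin{equation}
\label{equation: limits}
\frac{s_\alpha}{\varepsilon}([z(y)])=c(y)f_\alpha(z(y)).
\end{equation}

Suppose that some $s_\alpha$ is not regular on $Y$. As $Y$ is normal, $s_\alpha$ has a pole along a divisor in $Y-\XX^\circ$. At a general point $b$ of that divisor, $\varepsilon/s_\alpha$ is regular and vanishes. Then $s_\alpha/\varepsilon$ tends to infinity along every path to $b$, contrary to the finiteness of the limits in \eqref{equation: limits}. So all the $s_\alpha$ are regular. Their values at a boundary point are the limits in \eqref{equation: limits}, so they have no common zero.

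Therefore $\pi=(s_0:\dots:s_r)$ is a morphism $Y\to\PP^r$ extending $p$. Its image lies in $\widehat{Y}$, and $\pi^*\widehat{\cA}\cong\cA$. Since $\cA$ is ample and $Y$ is projective, $\pi$ is finite. By continuity $\pi(b)=\widehat{b}$, so $\pi$ maps $Y-\XX^\circ$ into $\widehat{Y}-\widehat{\XX}^\circ$.
\end{proof}

In particular, $\pi$ is the normalization of its image whenever $p$ is generically injective, as in the appendix of \cite{YZ20}.

\begin{rmk}
\label{remark: compact}
Arithmetic ball arrangements are set up in \cite{Loo03a} over imaginary quadratic fields. If $[K:\QQ]>2$, then $\XX^\Sigma=\XX$ is compact and $U=\XX^\circ$. The definition of $Y$ is the same, and the argument above also supplies the semiampleness that it requires. Indeed, by the proof of lemma \ref{lemma: landing}, every point of $\widetilde{\XX}-\XX^\circ$ is reached by a path of kind (b). So the proof of theorem \ref{theorem: functoriality} applies with $(\widetilde{\XX},\widetilde{\cL}^k)$ in place of $(Y,\cA)$, apart from the conclusion that $\pi$ is finite. It gives a morphism $\widetilde{\XX}\to\widehat{Y}$ that pulls $\widehat{\cA}$ back to $\widetilde{\cL}^k$ and maps boundary to boundary. On $\XX^\circ$ this morphism is $p$, which has discrete fibers. Its Stein factorization is the contraction $q$, and (L3) holds.
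\end{rmk}

\begin{thebibliography}{BFMT25}

\bibitem[ACT11]{ACT11} D. Allcock, J. Carlson and D. Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. \textbf{209} (2011), no. 985.

\bibitem[BB66]{BB66} W. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem[BFMT25]{BFMT25} B. Bakker, S. Filipazzi, M. Mauri and J. Tsimerman, \emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture of Prokhorov and Shokurov}, preprint, 2025.

\bibitem[Cha12]{Cha12} F. Charles, \emph{A remark on the Torelli theorem for cubic fourfolds}, arXiv:1209.4509.

\bibitem[Gri69]{Gri69} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. \textbf{90} (1969), 460--541.

\bibitem[Laz09]{Laz09} R. Laza, \emph{The moduli space of cubic fourfolds}, J. Algebraic Geom. \textbf{18} (2009), 511--545.

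\bibitem[Laz10]{Laz10} R. Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010), 673--711.

\bibitem[LPZ18]{LPZ18} R. Laza, G. Pearlstein and Z. Zhang, \emph{On the moduli space of pairs consisting of a cubic threefold and a hyperplane}, Adv. Math. \textbf{340} (2018), 684--722.

\bibitem[Loo03a]{Loo03a} E. Looijenga, \emph{Compactifications defined by arrangements, I: The ball quotient case}, Duke Math. J. \textbf{118} (2003), 151--187.

\bibitem[Loo03b]{Loo03b} E. Looijenga, \emph{Compactifications defined by arrangements, II: Locally symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003), 527--588.

\bibitem[Loo09]{Loo09} E. Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem[LS07]{LS07} E. Looijenga and R. Swierstra, \emph{The period map for cubic threefolds}, Compos. Math. \textbf{143} (2007), 1037--1049.

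\bibitem[Lun75]{Lun75} D. Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975), 231--238.

\bibitem[She26]{She26} D. Shen, \emph{The MMP singularities of GIT versus Baily--Borel compactifications, II: locally symmetric varieties of type IV}, arXiv:2612.38639.

\bibitem[Voi86]{Voi86} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. \textbf{86} (1986), 577--601; erratum, \textbf{172} (2008), 455--458.

\bibitem[YZ20]{YZ20} C. Yu and Z. Zheng, \emph{Moduli spaces of symmetric cubic fourfolds and locally symmetric varieties}, Algebra Number Theory \textbf{14} (2020), 2647--2683; arXiv:1806.04873.

\bibitem[Zhe21]{Zhe21} Z. Zheng, \emph{Orbifold aspects of certain occult period maps}, Nagoya Math. J. \textbf{243} (2021), 137--156; arXiv:1711.02415.

\end{thebibliography}

\end{document}
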